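# Exact Turnover Limits and a Global Design Principle for Oscillation-Driven Catalysis at Arbitrary Frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under very rapid environmental oscillation, a catalyst behaves as if its rates were replaced by their time averages. At finite frequency its turnover also depends on the timing of the steps. This letter determines exactly how much that timing can gain or lose. For an irreversible cycle with any number of steps and any effective rates, we give in closed form the full range of turnover frequencies attainable with period at most $\tau$. Both extremes are reached by switching on one step at a time, and this remains true for power-law, Michaelis–Menten and Hill kinetics. For reversible cycles we obtain limits on the speed of the forward and the inverted reaction. With three or more steps these limits are sharp, even for one control parameter, exponential rates and a fixed thermodynamic affinity. The resulting design objective is concave and has no restriction on frequency or amplitude.

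---

A time-dependent environment can make an enzyme work against a free-energy gradient [1] and can raise a surface reaction above its best stationary rate [2]. Zhang and Lu [3], extending Ref. [4], explained such effects geometrically. If the period is shorter than every kinetic time scale, the catalyst operates at effective rates in the convex hull of its stationary rate vectors. The bending of the stationary-rate locus then gives a design criterion, which is exact at small amplitude. In that limit, the order in which the environments are visited has no effect.

Less is known at finite frequency. Catalytic resonances have been studied by simulation [2,5], and optimal switching rates have been derived for a model with two conformations [6]. Floquet theory expresses the current of a given protocol and shows that ordering matters [7], but does not optimize over protocols. In control theory, the advantage of periodic rates over their averages is called the gain of entrainment [8]. Massas and Margaliot proved that it is never positive in the ribosome flow model [9], whose one-site case is the irreversible two-step cycle. Zhou found a convexity criterion for a nonlinear one-site model [10].

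This letter solves the optimization over all waveforms, at given effective rates, for cycles of any length. The rapid-oscillation formula for an irreversible cycle and the absence of gain for two steps are special cases. Sequential gating is a familiar way to run molecular pumps and clocks [11,12]. What is new here is that it is exactly extremal among all protocols. The proof combines a geometric inequality for the reaction extents with a theorem of Wang and Wang on random variables with constant sum [13].

**Theoretical framework for catalysis at finite frequency.** Take a cycle of $N\ge2$ states, indexed modulo $N$, in which step $i$ connects state $i$ to state $i+1$. The probabilities obey

$$\dot p_i=j_{i-1}-j_i,\qquad j_i=r_i^+(t)\,p_i-r_i^-(t)\,p_{i+1}. \tag{1}$$

The rates are nonnegative, bounded, measurable and $\tau$-periodic. Their period averages $\bar r_i^\pm$ are the effective rates of Ref. [3], and we assume $\bar r_i^+>0$.

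We first treat irreversible steps, for which a more general rate law can be allowed:

$$j_i=r_i(t)\,\phi_i(p_i),\qquad \bar r_i>0. \tag{2}$$

Here $\phi_i$ is continuously differentiable on $[0,\infty)$, with $\phi_i(0)=0$ and $\phi_i'(p)>0$ for $p>0$. We also require that $g_i=1/\phi_i$ be convex. Examples are $p^n$ and $p^n/(K+p^n)$ with $n\ge1$. First-order kinetics means $\phi_i(p)=p$.

Define the reaction extents

$$x_i(t)=\sum_{l>i}p_l(0)+\int_0^t j_i\,dt',\qquad i=0,\dots,N,$$

where $j_0=j_N$. They satisfy

$$p_i=x_{i-1}-x_i,\qquad x_0=x_N+1. \tag{3}$$

The net number of turnovers is $x_N(t)$, and the turnover frequency (TOF) is $J=\lim_{t\to\infty}x_N(t)/t$. We need a version of the standard comparison principle for cooperative systems [14].

**Lemma 1.** *Let $\tilde x$ be the extents of a solution with fluxes given by Eq. 2. Let $x$ be the extents of any evolution with bounded fluxes $j_i\le r_i(t)\phi_i(p_i)$. Then $x_N(t)\le\tilde x_N(t)+1$, whatever the two initial distributions.*

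*Proof.* Put $d_i=x_i-\tilde x_i$, so that $d_0=d_N$. The function $\max_i d_i$ is Lipschitz, and at almost every time its derivative equals $\dot d_i$ for a maximizing index $i$. For that index, $p_i-\tilde p_i=d_{i-1}-d_i\le0$, and hence $\dot d_i\le0$. Initially $\max_i d_i\le1$. ∎

Equation 2 has a periodic solution by Brouwer's theorem. Lemma 1 shows that every other solution has the same TOF.

In a periodic solution each step carries the same amount $Q=J\tau$ per period. Since $\dot p_i\ge-Cp_i$ for some constant $C$, each $p_i$ is either always positive or identically zero. At least one is positive, so $Q>0$, and therefore all are positive.

**Exact Range of the Turnover Frequency.** Fix the effective rates $\bar{\mathbf r}$. For real $s$, define the *sweep with signed period $s$* as follows.

- For $s>0$, the steps are switched on one at a time in the order $1,\dots,N$.
- For $s<0$, they are switched on one at a time in the order $N,\dots,1$.
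- For $s=0$, the rates are held constant at $\bar r_i$.

In the first two cases the period is $|s|$, and the pulse of step $i$ has area $\bar r_i|s|$. Ordinary square pulses suffice. Define also

$$\Theta(s;\bar{\mathbf r})=s\left(1+\sum_{i=1}^N\frac1{e^{\bar r_is}-1}\right)=\sum_{i=1}^N\frac s2\coth\frac{\bar r_is}2-\frac{N-2}2\,s. \tag{4}$$

Its limiting value $\Theta(0)=\sum_i1/\bar r_i$ is the turnover time predicted by rapid-oscillation theory.

The function $\Theta$ is strictly convex in $s$, because $(y\coth y)''=2(y\coth y-1)/\sinh^2y>0$. It also satisfies $\Theta'(0)=-(N-2)/2$ and $\Theta(s)>s$ for $s>0$. It therefore has a unique minimizer $s_*$, which is zero for $N=2$ and positive for $N\ge3$.

**Theorem 1.** *For the kinetics of Eq. 2, every protocol of period $\tau$ has the same TOF as a sweep with the same effective rates and some signed period $s\in[-\tau,\tau]$.*

*For first-order kinetics, the sweep has $1/J=\Theta(s)$. The turnover times attainable with effective rates $\bar{\mathbf r}$ and period at most $\tau$ therefore fill exactly the interval*

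$$\boxed{\;\Theta\big(\min\{\tau,s_*\}\big)\;\le\;\frac1J\;\le\;\Theta(-\tau).\;} \tag{5}$$

For $N\ge3$, rapid oscillation is thus never the best use of given effective rates. A forward sweep at the resonant period $s_*$ is at least as good as every other protocol.

The theorem also controls the error of the effective-rate description. Inserting $1\le y\coth y\le1+|y|$ into Eq. 4 gives

$$-\frac{N-2}2\,\tau\;\le\;\frac1J-\sum_i\frac1{\bar r_i}\;\le\;(N-1)\,\tau. \tag{6}$$

Both constants are optimal, as the limits $\tau\to0$ and $\tau\to\infty$ show. For the TOF of an irreversible first-order cycle, averaging is therefore accurate once $N\tau$ is small compared with the turnover time. The period need not be shorter than the fastest step, as was assumed in Ref. [3].

To prove the theorem, we record how full each state is when material leaves it. Take a periodic solution, and let $\mu_i$ be the probability measure $j_i\,dt/Q$ on one period. Let

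$$q_i(v)=\inf\{a:\mu_i(p_i\le a)\ge v\},\qquad 0<v\le1,$$

be the quantile function of $p_i$ under $\mu_i$, extended to $v=0$ by its limit. Since $j_i\,g_i(p_i)=r_i$,

$$\int_0^1g_i\big(q_i(v)\big)\,dv=\frac{\bar r_i}J. \tag{7}$$

The next lemma contains all the further information needed about the protocol.

**Lemma 2.** *(a) If $v\le v'$, then $0\le q_i(v')-q_i(v)\le Q\,(v'-v)$.*

*(b) If $v_i\ge0$ and $\sum_iv_i=1$, then*

$$\sum_iq_i(v_i)\;\le\;1\;\le\;\sum_iq_i(1-v_i). \tag{8}$$

*Proof.* (a) Quantile functions are nondecreasing. Suppose $v>0$ and $a=q_i(v)<b=q_i(v')$. Then $\mu_i(a<p_i<b)\le v'-v$.

The continuous periodic function $p_i$ takes both values. There is therefore an interval, shorter than a period, on which it descends from $b$ to $a$ while staying strictly between them. Because $\dot p_i\ge-j_i$, step $i$ carries at least $b-a$ during this interval. Hence $b-a\le Q(v'-v)$. The case $v=0$ follows by taking the limit.

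(b) By the continuity just proved, we may assume that all $v_i$ are positive. Suppose $\sum_iq_i(v_i)>1$. Choose real numbers $a_i<q_i(v_i)$ with $\sum_ia_i=1$. Then $\mu_i(p_i\le a_i)<v_i$. Shift the extents by setting

$$z_i=x_i+\sum_{l\le i}a_l .$$

Equation 3 gives $z_0=z_N$ and $z_i-z_{i-1}=a_i-p_i$.

Every $z_i$ advances by $Q$ in one period, and so does $Z=\max_iz_i$. At almost every time, $\dot Z=j_i$ for a maximizing index $i$, and that index has $p_i\le a_i$. All fluxes are nonnegative, so

$$Q=\int_0^\tau\dot Z\,dt\le Q\sum_i\mu_i(p_i\le a_i)<Q,$$

a contradiction.

Now suppose $\sum_iq_i(1-v_i)<1$. Choose $a_i>q_i(1-v_i)$ with sum 1. Continuity of $q_i$ gives $\mu_i(p_i\ge a_i)<v_i$. An index minimizing $z_i$ has $p_i\ge a_i$, so the same argument applied to $\min_iz_i$ gives a contradiction. ∎

We will use one consequence. If $v_i\in[0,1]$ and $\sum_iv_i=\kappa\ge1$, apply (b) to the numbers $v_i/\kappa$ and then use (a). This gives

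$$\sum_iq_i(v_i)\le1+Q(\kappa-1). \tag{9}$$

To turn this pointwise inequality into one for integrals, we use the following published result, stated for the support $[0,1]$.

**Joint mixability theorem (Wang and Wang [13]).** *Let $w_1,\dots,w_N$ be nonincreasing probability densities with support $[0,1]$, and let $\kappa$ be the sum of their means. There exist random variables $V_i$ with densities $w_i$ and $\sum_iV_i=\kappa$ almost surely if and only if $1\le\kappa\le N-1$.*

*Proof of Theorem 1.* **Step 1: linear comparison profiles.** For real $m$, define $\delta_i(m)>\max\{0,-m\}$ by

$$\int_0^1g_i\big(\ell_i(v)\big)\,dv=\frac{\bar r_i}J,\qquad \ell_i(v)=\delta_i(m)+mv. \tag{10}$$

The integral decreases strictly with $\delta_i$. It diverges at the lower endpoint because $\phi_i(p)\le Cp$ near zero. For large $\delta_i$ it is below $\bar r_i/J$, by Eq. 7 and $q_i\le1$. Thus $\delta_i(m)$ exists and is unique. It is continuously differentiable by the implicit function theorem.

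Set

$$\Psi(m)=m+\sum_i\delta_i(m).$$

Steps 2 and 3 show that $\Psi(m)=1$ for some $m\in[-Q,Q]$. Step 4 builds a sweep from this root.

**Step 2: $\Psi\le1$ somewhere on $[0,Q]$.** For $m\ge0$, define

$$w_i(v)=\frac{g_i'(\ell_i(v))}{\int_0^1g_i'(\ell_i(u))\,du},\qquad \kappa=\sum_i\int_0^1v\,w_i(v)\,dv.$$

Since $g_i$ is convex and $g_i'<0$, each $w_i$ is a positive nonincreasing density. Hence $\kappa\le N/2\le N-1$. Differentiating Eq. 10 gives $\Psi'(m)=1-\kappa$.

Let $m$ minimize $\Psi$ on $[0,Q]$. If $m>0$, then $\Psi'(m)\le0$. If $m=0$, then $\kappa=N/2$. In both cases $\kappa\ge1$. If $m<Q$, then also $\Psi'(m)\ge0$, which forces $\kappa=1$. Consequently

$$1\le\kappa\le N-1,\qquad Q(\kappa-1)=m(\kappa-1). \tag{11}$$

Equations 7 and 10, together with convexity, give

$$0=\int_0^1\big[g_i(q_i)-g_i(\ell_i)\big]dv\ge\int_0^1g_i'(\ell_i)\,(q_i-\ell_i)\,dv.$$

As $g_i'<0$, this says $\int w_i\ell_i\le\int w_iq_i$.

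By Eq. 11, the joint mixability theorem supplies variables $V_i$ with densities $w_i$ and constant sum $\kappa$. Equations 9 and 11 then give

$$\sum_i\delta_i+m\kappa=\sum_i\int_0^1w_i\ell_i\,dv\le\mathbb E\sum_iq_i(V_i)\le1+m(\kappa-1).$$

This is $\Psi(m)\le1$.

**Step 3: $\Psi(-Q)\ge1$.** Take $m=Q$ in Eq. 10. By Lemma 2(a), $D_i=q_i-\ell_i$ is nonincreasing. The function

$$h_i(v)=-\int_0^1g_i'\big((1-u)\ell_i(v)+u\,q_i(v)\big)\,du$$

is positive and nonincreasing, and $\int h_iD_i=\int[g_i(\ell_i)-g_i(q_i)]=0$.

Chebyshev's integral inequality gives $\int h_iD_i\ge\int h_i\int D_i$. Hence $\int D_i\le0$, and therefore $D_i(1)\le0$. These two statements read

$$\int_0^1q_i\,dv\le\delta_i(Q)+\frac Q2,\qquad q_i(1)\le\delta_i(Q)+Q.$$

Apply the right inequality of Eq. 8 to $(v,1-v,0,\dots,0)$ and integrate over $v$:

$$1\le\int_0^1(q_1+q_2)\,dv+\sum_{i\ge3}q_i(1)\le\sum_i\delta_i(Q)+(N-1)Q.$$

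Substituting $v\to1-v$ in Eq. 10 shows that $\delta_i(-Q)=\delta_i(Q)+Q$. The right side is therefore $\Psi(-Q)$.

**Step 4: construction of the sweep.** By continuity, $\Psi(m)=1$ for some $m\in[-Q,Q]$. Put $s=m/J$, so that $|s|\le\tau$. Start from $p_1=\delta_1+m$ and $p_i=\delta_i$ for $i\ne1$. This distribution is positive and normalized.

While only step $i$ is on, $r_i\,dt=-g_i(p_i)\,dp_i$. Equation 10 can be written as

$$\int_{\delta_i}^{\delta_i+m}g_i(p)\,dp=\bar r_is.$$

If $m>0$, pulse $i$ therefore lowers $p_i$ from $\delta_i+m$ to $\delta_i$ and passes a packet $m$ to the next state. If $m<0$, the pulses $N,\dots,1$ each lower $p_i$ from $\delta_i$ to $\delta_i+m$, so a deficit travels backward around the cycle. In both cases the initial distribution recurs after one period, and the TOF is $|m|/|s|=J$. If $m=0$, then $p_i=\delta_i$ is a steady state with current $J$.

For first-order kinetics, Eq. 10 gives $\delta_i=m/(e^{\bar r_is}-1)$, so $\Psi(m)=J\,\Theta(s)$. Conversely, for any $s$, this construction with $J=1/\Theta(s)$ and $m=Js$ produces a periodic solution of the sweep.

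The attainable turnover times are thus $\Theta([-\tau,\tau])$. Convexity and the identity $\Theta(-s)=\Theta(s)+(N-2)s$ identify this set with the interval in Eq. 5. ∎

**Global Design Principle.** We now return to the reversible first-order kinetics of Eq. 1. Define

$$J^*(\mathbf r)=\frac1{\min_{s\ge0}\Theta(s;\mathbf r)}. \tag{12}$$

This function is homogeneous of degree one. Since $\Theta(s)\ge s/(1-e^{-r_is})\ge1/r_i$ for $s>0$, we have $J^*\le\min_ir_i$. It extends continuously by zero when a rate vanishes.

**Theorem 2.** *(a) Every periodic protocol applied to Eq. 1 satisfies*

$$-J^*(\bar{\mathbf r}^-)\le J\le J^*(\bar{\mathbf r}^+). \tag{13}$$

*More generally, for any protocol, periodic or not, and any initial distribution,*

$$x_N(t)\le1+J^*\!\left(\int_0^t\mathbf r^+\,dt'\right). \tag{14}$$

*(b) Let $N\ge3$, and prescribe any positive $\bar{\mathbf r}^\pm$ and any real $\mathcal A$. Both ends of Eq. 13 can be approached arbitrarily closely by driven catalysts with exactly these effective rates. The rates can be taken exponential in a single parameter $\lambda$, with $\sum_i\ln(r_i^+/r_i^-)=\mathcal A$ at every $\lambda$.*

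*Proof of (a).* Extend the forward rates on $[0,t]$ periodically, and let $\tilde x$ belong to a periodic solution of the corresponding irreversible cycle. Theorem 1 and homogeneity give $\tilde x_N(t)\le J^*(\int_0^t\mathbf r^+dt')$. If one of these integrals vanishes, first add $\varepsilon$ to the comparison rates and let $\varepsilon\to0$ at the end.

Since $j_i\le r_i^+p_i$, Lemma 1 yields Eq. 14. Dividing by $t$ and letting $t\to\infty$ gives the upper bound in Eq. 13. Reversing the orientation of the cycle gives the lower bound. ∎

Part (b) is proved in Example 1.

Theorem 2 lets the convex hull of Ref. [3] be used at every frequency, with $J^*$ in place of the stationary current. Let a catalyst have a compact set of accessible forward rates $\mathbf r^+(\lambda)$, where $\lambda$ may have any dimension. Let $H$ be their convex hull.

**Corollary.** *No protocol of any amplitude or frequency has a TOF above*

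$$\mathcal G=\max_{\mathbf r\in H}J^*(\mathbf r). \tag{15}$$

*The function $J^*$ is concave. A positive vector $\mathbf r^0\in H$, with resonant period $s_*$, attains $\mathcal G$ if and only if*

$$\sum_ir_i^+(\lambda)\,\frac{s_*^2}{4\sinh^2(r_i^0s_*/2)}\le\Theta(s_*;\mathbf r^0)\quad\text{for all }\lambda. \tag{16}$$

*For $s_*=0$, the fraction is read as $(r_i^0)^{-2}$.*

*Proof.* Time-averaged rates lie in $H$, so Theorem 2(a) gives the bound.

By Eq. 10 with $J=1$, the inequality $J^*(\mathbf r)\ge1$ holds exactly when there are $m\ge0$ and $\delta_i>0$ such that

$$m+\sum_i\delta_i\le1,\qquad\int_0^1\frac{dv}{\delta_i+mv}\le r_i.$$

These constraints are jointly convex in $(\mathbf r,\boldsymbol\delta,m)$, so the set $\{J^*\ge1\}$ is convex. A positive function that is homogeneous of degree one and has this property is concave.

The minimizer $s_*$ is unique, so the envelope theorem gives

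$$\frac{\partial J^*}{\partial r_i}=(J^*)^2\,\frac{s_*^2}{4\sinh^2(r_is_*/2)}.$$

By concavity, $\mathbf r^0$ is a maximizer exactly when $(\mathbf r^+(\lambda)-\mathbf r^0)\cdot\nabla J^*(\mathbf r^0)\le0$ for all $\lambda$. Euler's identity $\mathbf r^0\cdot\nabla J^*=J^*$ turns this into Eq. 16. ∎

Geometrically, the whole stationary-rate locus must lie on one side of the tangent plane to the level surface of $J^*$ at $\mathbf r^0$. This global test has the form of the Kiefer–Wolfowitz condition in optimal design [15]. A candidate catalyst whose $\mathcal G$ is below a target TOF can be rejected without searching over waveforms.

**Examples.** The first example shows that the limits in Eq. 13 cannot be improved within the control-conjugate landscapes of Ref. [3]. The second gives a family of catalysts for which $\mathcal G$ is attained and the optimal protocol is explicit.

**Example 1 – Fastest forward and inverted reactions.** Let $N\ge3$. Label the $2N$ directed transitions by $\sigma$, and assign them the distinct control levels

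$$\lambda_i^+=i\quad(i<N),\qquad\lambda_N^+=-\tfrac12N(N-1),\qquad\lambda_i^-=-\lambda_i^+.$$

Choose the rates

$$r_\sigma(\lambda)=k\,c_\sigma\exp\!\big[\Gamma(2\lambda_\sigma\lambda-\lambda_\sigma^2)\big], \tag{17}$$

with $c_1^+=e^{\mathcal A}$ and all other $c_\sigma=1$. Their control-conjugate activations are $\alpha_\sigma=-2\Gamma\lambda_\sigma$. Because $\sum_i\lambda_i^+=0$, the stationary affinity is $\mathcal A$ at every $\lambda$.

The matrix

$$M_{\sigma\sigma'}=\frac{r_\sigma(\lambda_{\sigma'})}{r_{\sigma'}(\lambda_{\sigma'})}=\frac{c_\sigma}{c_{\sigma'}}\,e^{-\Gamma(\lambda_\sigma-\lambda_{\sigma'})^2}$$

is independent of $k$ and tends to the identity as $\Gamma\to\infty$. Hence $\mathbf y=M^{-1}(\bar{\mathbf r}^+,\bar{\mathbf r}^-)$ is positive for large $\Gamma$ and tends to the prescribed effective rates.

Put $\rho_\sigma=y_\sigma/r_\sigma(\lambda_\sigma)$, and fix $k$ by $\sum_\sigma\rho_\sigma=1$. Any protocol spending the fraction $\rho_\sigma$ of its time at $\lambda_\sigma$ has effective rates $M\mathbf y$, exactly as prescribed.

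Let $s_*$ be the resonant period of $\bar{\mathbf r}^+$, and use the following protocol of period $ns_*$.

1. Run $n$ times through $\lambda_1^+,\dots,\lambda_N^+$, with dwell times $\rho_i^+s_*$.
2. Visit each $\lambda_i^-$ once, with dwell time $n\rho_i^-s_*$.

Let $\Gamma\to\infty$ at fixed $n$. During each dwell, the integrated rate of the selected transition converges and all others tend to zero. The propagator and the integrated fluxes of a dwell depend continuously on these integrated rates, uniformly in the initial distribution.

In the limit, the first stage consists of $n$ optimal sweeps. By Lemma 1, it yields at least $ns_*J^*(\bar{\mathbf r}^+)-1$ turnovers from any initial distribution. The second stage returns at most one unit of probability through step $N$. Therefore

$$\liminf_{\Gamma\to\infty}J\ge J^*(\bar{\mathbf r}^+)-\frac2{ns_*}.$$

Letting $n$ grow proves that the upper bound is sharp. Reversing the orientation proves the same for the lower bound, which completes Theorem 2(b). ∎

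Under rapid oscillation, the effective affinity fixes the direction of the reaction [3]. At finite frequency it does not. However strongly both the stationary and the effective affinity favor the forward direction, a suitable catalyst runs backward at a speed arbitrarily close to $J^*(\bar{\mathbf r}^-)$.

**Example 2 – Optimal protocol for a step-selective catalyst.** Consider an irreversible cycle with $N\ge3$ steps and $N$ available environments. In environment $i$, only step $i$ is active, at rate $k_i$. Every positive point of $H$ can be realized by a sweep of any period. Thus $\mathcal G$ is the true maximum over all protocols.

A maximizer is positive, since $J^*$ vanishes when any rate does. The average of Eq. 16 over its time fractions is an equality, so equality holds in each environment. Write $t_i$ for the dwell times and put $\eta=s_*^2/\Theta(s_*)$. The equalities give

$$t_i=\frac2{k_i}\operatorname{arsinh}\frac{\sqrt{\eta k_i}}2,\qquad J_{\max}=\frac\eta{\left(\sum_it_i\right)^2}, \tag{18}$$

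where $\eta>0$ solves

$$\eta\left(1+\sum_i\frac1{e^{k_it_i}-1}\right)=\sum_it_i. \tag{19}$$

Conversely, take any positive root of Eq. 19, and set $s=\sum_it_i$ and $r_i^0=k_it_i/s$. Then $\Theta'(s)=0$ and Eq. 16 holds, so the root gives a global optimum. The root is unique because $\eta/(\sum_it_i)^2$ increases strictly with $\eta$. The search over all waveforms has been reduced to one scalar equation.

For comparison, the best TOF under rapid oscillation is $(\sum_ik_i^{-1/2})^{-2}$. For equal rates $k$, a sweep with dwell time $u/k$ multiplies this value by

$$\frac{N(e^u-1)}{u\,(e^u+N-1)}.$$

The factor is about $1.09$ for $N=3$, $u=1$, and about $2.2$ for $N=10$, $u=3$. This gain comes entirely from timing, since the effective rates are unchanged.

In summary, effective rates continue to constrain a catalytic cycle far outside the rapid-oscillation limit. For irreversible first-order steps, they confine the turnover time to the exact interval in Eq. 5, which shrinks to the rapid-oscillation value as $\tau\to0$. For reversible cycles with at least three steps, they give sharp limits on the speed in both directions.

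The sharpness in Theorem 2(b) refers to the class of catalysts with given effective rates, and its proof uses large amplitudes and long periods. A particular catalyst whose steps cannot be addressed separately may fall below $\mathcal G$. The exact range for reversible cycles at a fixed period, and the corresponding limits on selectivity in networks with several cycles, are not settled here.
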